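\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\KL}{D_{\mathsf{KL}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Multiscale Transport Inequality for Monotone Measures\\ and Sparsification of All Ferromagnetic Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sparsification theorem for the distributions of ferromagnetic Ising models. Given arbitrary nonnegative couplings $J$ on $n$ spins, sampling edges according to their strength produces a reweighted subgraph $J'$ with $O(dn)$ edges such that
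\[
\int_0^\infty W(\mu_{\beta J},\mu_{\beta J'})^2\,\frac{d\beta}{\beta}=O\Big(\frac{\log^3 n}{d}\Big),
\]
where $W$ is the Wasserstein distance for the normalized Hamming metric. The rate is optimal up to logarithmic factors. At each individual temperature, every $k$th order moment is preserved up to an additive error $O(k\log n/\sqrt d)$ and a relative change $O(\log n/\sqrt d)$ of the temperature. We also show that spectral sparsifiers preserve the distribution in a positive external field, but can fail at zero field. The main tool is a transport-entropy inequality that holds for every measure satisfying the FKG lattice condition, with no assumption of mixing or decay of correlations.
\end{abstract}

\section{Introduction}

A Markov random field with few edges is cheaper to store, to simulate and to interpret than one with many. It is therefore natural to ask how many edges are needed to describe a given model approximately. We study this question for the ferromagnetic Ising model, which gives a configuration $\sigma\in\{-1,1\}^n$ the probability
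\[
\mu_J(\sigma)=\frac1Z\exp\Big(\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+\sum_v h_v\sigma_v\Big),\qquad J\ge0,\ h\ge 0 .
\]
The field $h$ is fixed throughout, and $h=0$ is the main case. The model at inverse temperature $\beta$ is $\mu_{\beta J}$.

For graphs the corresponding question is well understood. Every weighted graph has a reweighted subgraph with $O(n/\epsilon^2)$ edges that preserves all cuts, and even the Laplacian quadratic form, within a factor $1\pm\epsilon$ \cite{BK,SS,BSS}. Such a subgraph preserves the energy of each configuration up to a small relative error. But the energy is typically of order $n$, so probabilities may change by factors like $e^{\epsilon n}$, which is enough to replace one phase by another.

Bresler and Nagaraj \cite{BN} asked which properties of a dense model a sparse one can capture, and whether spectral approximation of graphs implies any closeness of the distributions. They treated the complete graph: by Stein's method, the $k$th order moments of the Curie--Weiss model at a fixed noncritical temperature are matched on a $d$-regular Ramanujan graph to average error $O_\beta(k/\sqrt d)$. Their proof uses detailed knowledge of the two phases of that model and of the Glauber dynamics inside each phase.

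In this paper we treat all ferromagnets, and we approximate the whole distribution. Let $W(\mu,\nu)$ be the least expected fraction of disagreeing spins in a coupling of $\mu$ and $\nu$. A bound on $W$ controls all Lipschitz statistics at once. In particular, the average error in the $k$th order moments is at most $2kW$.

\begin{theorem}[Informal version of Theorems~\ref{t:main} and~\ref{t:lower}]\label{t:informal}
Let $J$ be any ferromagnetic interaction on $n$ spins and let $C\log n\le d\le n$. A randomized algorithm finds in nearly linear time a reweighted subgraph $J'$ with $O(dn)$ edges such that
\[
\int_0^\infty W(\mu_{\beta J},\mu_{\beta J'})^2\,\frac{d\beta}{\beta}\le \frac{C\log^3n}{d}\,.
\]
Up to logarithmic factors, no sparse ferromagnets achieve a better rate.
\end{theorem}

Thus $O(n\log^3 n/(\gamma\epsilon^2))$ edges suffice to couple the two models with at most $\epsilon n$ expected disagreements, for all $\beta\in(0,\infty)$ outside a set of measure $\gamma$ on the logarithmic scale. The constants are absolute, and one subgraph serves all these temperatures. Theorem~\ref{t:moments} adds a worst-case guarantee for the same subgraph: with $\epsilon=O(\log n/\sqrt d)$, \emph{every} $k$th order moment at \emph{every} $\beta$ lies, up to an error $k\epsilon$, between the corresponding moments of the original model at $e^{-\epsilon}\beta$ and $e^{\epsilon}\beta$.

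We also answer the question about spectral approximation. In a positive field, every cut sparsifier, and hence every spectral sparsifier, preserves the distribution at every temperature (Theorem~\ref{t:field}). At zero field, a spectral sparsifier with error $O(n^{-1/4})$ can get a constant fraction of the pair correlations wrong over a polynomially wide range of temperatures, and sampling by effective resistance fails for the same reason (Proposition~\ref{p:spectral}).

The difficulty in Theorem~\ref{t:informal} is that we know nothing about the phases of a general ferromagnet. There may be exponentially many, at many different scales, and there is no rapidly mixing local dynamics to compare. We use instead the following general inequality, in which $\mu_R$ denotes the marginal of $\mu$ on the coordinates in $R$.

\begin{theorem}[Short version of Theorem~\ref{t:abstract}]\label{t:short}
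Let $\mu$ be a positive probability measure on $\{-1,1\}^n$ satisfying the FKG lattice condition, and let $\nu$ be any probability measure. Let $L=\lceil\log_2n\rceil$. For $i<L$ let $R_i$ consist of $2^i$ independent uniformly random coordinates, and let $R_L=[n]$. Then
\[
W(\mu,\nu)\le 2\sum_{i=0}^{L}\sqrt{\frac{\E\,\KL(\nu_{R_i}\|\mu_{R_i})}{2^i}}\,.
\]
\end{theorem}

For product measures the last term alone suffices, by Marton's inequality \cite{Marton}. For a measure with several phases it does not, since selecting a phase costs little entropy. Theorem~\ref{t:short} says that for monotone measures any large Wasserstein distance shows up as relative entropy \emph{per observed spin} at some scale.

\begin{remark}
Sampling can move a sharp transition slightly, and Proposition~\ref{p:exception} shows that at zero field our sparsifier can fail at individual temperatures. We do not settle whether a sparsifier of nearly linear size can always be tuned to one prescribed temperature inside such a transition window.
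\end{remark}

The paper is organized as follows. Section~\ref{s:prelim} collects facts about transport and monotone measures, and Section~\ref{s:abstract} proves the abstract inequality. Section~\ref{s:results} states the results on Ising models. The case of a positive field is proved in Section~\ref{s:field}, and the main results in Sections~\ref{s:ideas}--\ref{s:proof}. Section~\ref{s:compare} gives the counterexamples, and the appendix proves the lower bound.

We comment on related work. Stein's method compares general Ising models when one of them satisfies a Dobrushin-like condition \cite{BN,RR}. The closest recent result is that of Feng, Guo and Zhang \cite{FGZ}. For a fixed constant coupling on every edge, they contract the highly connected parts of the graph and obtain a model with $O(n\log n)$ edges that is accurate in total variation. As they point out, this does not apply to weak couplings such as $c/n$, which is the regime of \cite{BN}. We use their idea for the strong edges in Section~\ref{s:freeze}; the rest of our argument deals with the weak ones. Work on sparsifying Hamiltonians, such as \cite{BBP}, preserves energies up to a multiplicative error, as cut sparsifiers do.

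\section{Preliminaries}\label{s:prelim}

\subsection{Wasserstein Distance and Relative Entropy}

Let $V$ be a set of $n$ elements and $\Omega=\{-1,1\}^V$. For $A\subseteq V$ put $\sigma_A=\prod_{v\in A}\sigma_v$. The restriction of $\sigma$ to $R\subseteq V$ is written $\sigma|_R$. The letters $c,C$ denote positive absolute constants, and $\log$ is the natural logarithm.

A probability vector $w$ on $V$ defines the weighted Hamming distance $d_w(x,y)=\sum_vw_v\ind\{x_v\ne y_v\}$ and the Wasserstein distance
\[
W_w(\mu,\nu)=\min_{X\sim\mu,\,Y\sim\nu}\E\, d_w(X,Y)=\max_{f}\,(\E_\nu f-\E_\mu f),
\]
where the maximum is over $f$ that are $1$-Lipschitz for $d_w$. It is at most the total variation distance. We write $W$ when $w$ is uniform. Since $|x_A-y_A|\le2\sum_{v\in A}\ind\{x_v\neq y_v\}$,
\begin{equation}\label{e:avg}
\binom nk^{-1}\sum_{|A|=k}|\E_\mu\sigma_A-\E_\nu\sigma_A|\le 2k\,W(\mu,\nu).
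\end{equation}
We use the Gibbs variational principle in the form
\begin{equation}\label{e:gibbs}
\E_\nu X\le \frac1t\Big(\KL(\nu\|\mu)+\log\E_\mu e^{tX}\Big),\qquad t>0 .
\end{equation}

\subsection{Monotone Measures}

A strictly positive probability measure $\pi$ on $\Omega$ is \emph{monotone} if it satisfies the FKG lattice condition $\pi(x\vee y)\pi(x\wedge y)\ge\pi(x)\pi(y)$. This property survives conditioning on the values of some coordinates, and tilting by the exponential of an affine function. By the FKG inequality \cite{FKG}, increasing functions are positively correlated under $\pi$. Hence tilting $\pi$ by a positive increasing function raises the mean of every increasing function, and tilting by a decreasing one lowers it.

The next lemma is an exponential form of the principle, going back to Newman \cite{Newman}, that under positive association a Lipschitz function fluctuates no more than a linear one.

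\begin{lemma}\label{l:mgf}
Let $\pi$ be monotone, let $S$ be affine, and suppose that $S+f$ and $S-f$ are increasing. Then for $t\ge0$,
\[
\E_\pi e^{t(f-\E_\pi f)}\le \E_\pi e^{tS}\cdot\E_\pi e^{-tS}.
\]
\end{lemma}

\begin{proof}
For $s\ge0$ let $\pi_s,\pi_s^+,\pi_s^-$ be the tilts of $\pi$ by $e^{sf},e^{sS},e^{-sS}$. The last two are monotone. The measure $\pi_s$ is the tilt of $\pi_s^+$ by the decreasing function $e^{-s(S-f)}$, and the tilt of $\pi_s^-$ by the increasing function $e^{s(S+f)}$. So $\pi_s$ lies stochastically between $\pi_s^-$ and $\pi_s^+$. Since $S$ is increasing, so does $\pi$. For increasing $\phi$ this gives
\[
|\E_{\pi_s}\phi-\E_\pi\phi|\le\E_{\pi_s^+}\phi-\E_{\pi_s^-}\phi .
\]
Apply this to $\phi=(S+f)/2$ and $\phi=(S-f)/2$, whose difference is $f$ and whose sum is $S$. We get $\E_{\pi_s}f-\E_\pi f\le \E_{\pi^+_s}S-\E_{\pi_s^-}S$. Integrating over $s\in[0,t]$ gives the logarithm of the claimed inequality.
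\end{proof}

\section{The Abstract Result}\label{s:abstract}

Fix a probability vector $w$ on $V$ and an integer $L\ge1$. Let $\mathbf v=(v_1,\dots,v_{2^{L-1}})$ be independent samples from $w$, and put
\begin{equation}\label{e:R}
R_i=\{v_1,\dots,v_{2^i}\}\quad(0\le i<L),\qquad R_L=V .
\end{equation}

\begin{theorem}[Multiscale transport inequality]\label{t:abstract}
Let $\mu$ be a monotone measure and $\nu$ any probability measure on $\Omega$. Put $D_i=\E_{\mathbf v}\KL(\nu_{R_i}\|\mu_{R_i})$. Then
\[
W_w(\mu,\nu)\le2\sum_{i=0}^L\sqrt{2^{-i}D_i}\,.
\]
In particular,
\begin{equation}\label{e:abstract}
W_w(\mu,\nu)^2\le 4(L+1)\sum_{i=0}^L2^{-i}D_i\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $f$ be $1$-Lipschitz for $d_w$. Define functions of $(\mathbf v,\sigma)$ by
\[
f_{-1}=\E_\mu f,\qquad f_i=\E_\mu\big[f\,\big|\,\sigma|_{R_i}\big],\qquad X_i=f_i-f_{i-1}\qquad(0\le i\le L).
\]
Then $f-\E_\mu f=\sum_iX_i$. In the rest of the proof, $\E_\mu$ and $\E_\nu$ also average over $\mathbf v$, which is independent of $\sigma$. We claim that
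\begin{equation}\label{e:subg}
\E_\mu e^{tX_i}\le\exp(2^{-i}t^2)\qquad\text{for all }t\ge0 .
\end{equation}
For $i=0$ this follows from Hoeffding's lemma, because $X_0$ has mean zero and takes values in an interval of length one.

Let $i\ge1$ and $r=2^{i-1}$. Define
\[
S(\sigma)=\sum_vw_v\ind\{\sigma_v=1\},\qquad \hat S=\frac1r\sum_{j=1}^r\ind\{\sigma_{v_j}=1\}.
\]
The functions $S\pm f$ are increasing. Given $(\mathbf v,\sigma|_{R_{i-1}})$, the law of the remaining spins is monotone. Let $\tilde\sigma$ be a conditionally independent copy of $\sigma$. Jensen's inequality, followed by Lemma~\ref{l:mgf} for the conditional law, gives
\[
\E_\mu e^{tX_i}\le\E_\mu e^{t(f-f_{i-1})}\le\E\, e^{t(S(\sigma)-S(\tilde\sigma))}
=\E\Big[e^{t(S(\sigma)-\hat S)}\,e^{-t(S(\tilde\sigma)-\hat S)}\Big].
\]
The pairs $(\mathbf v,\sigma)$ and $(\mathbf v,\tilde\sigma)$ have the same law and give the same value of $\hat S$. By Cauchy--Schwarz, the last expression is at most
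\[
\big(\E_\mu e^{2t(S-\hat S)}\big)^{1/2}\big(\E_\mu e^{-2t(S-\hat S)}\big)^{1/2}.
\]
Given $\sigma$, the variable $\hat S$ is an average of $r$ independent Bernoulli variables with mean $S(\sigma)$. By Hoeffding's lemma both expectations are at most $e^{t^2/(2r)}$, which proves \eqref{e:subg}.

Now $X_i$ is a function of $(\mathbf v,\sigma|_{R_i})$, and the relative entropy between the laws of this pair under $\nu$ and under $\mu$ is $D_i$. By \eqref{e:gibbs} and \eqref{e:subg},
\[
\E_\nu X_i\le\inf_{t>0}\Big(\frac{D_i}t+2^{-i}t\Big)=2\sqrt{2^{-i}D_i}\,.
\]
Sum over $i$ and maximize over $f$. The bound \eqref{e:abstract} follows by Cauchy--Schwarz.
\end{proof}

Conditioning on random coordinates to weaken correlations is a known device \cite{Montanari,RT}, and the passage from \eqref{e:subg} to an entropy bound is that of Bobkov and G\"otze \cite{BG}. What monotonicity adds is that a sample of $r$ spins, which obviously estimates the magnetization to accuracy $r^{-1/2}$, also estimates \emph{every} Lipschitz function to that accuracy, with Gaussian tails.

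\section{Ising Model and Approximation Results}\label{s:results}

\subsection{Ising Model}

Let $(V,E)$ be a graph with couplings $J\in[0,\infty)^E$, and fix a field $h\in[0,\infty)^V$. We write $\av{\cdot}_J$ for expectation under $\mu_J$, $\sigma_e=\sigma_u\sigma_v$ for $e=uv$, and $\partial_e=\partial/\partial J_e$. The measure $\mu_J$ is monotone. We use the following classical inequalities; see \cite{FV,Grimmett} for background.

\begin{itemize}
\item[(I1)] (Griffiths, Ginibre \cite{Ginibre}.) We have $\av{\sigma_A}_J\ge0$ and $\av{\sigma_A\sigma_{A'}}_J\ge\av{\sigma_A}_J\av{\sigma_{A'}}_J$. Hence $\av{\sigma_A}_J$ is nondecreasing in each $J_e$ and each $h_v$.
\item[(I2)] (Comparison of fields \cite{Ginibre,FV}.) If $h$ is replaced by a real field $h'$ with $|h'_v|\le h_v$ for all $v$, then $|\av{\sigma_A}_{J,h'}|\le\av{\sigma_A}_{J,h}$.
\item[(I3)] (GHS \cite{GHS}.) For $a\in[0,\infty)^V$, the function $s\mapsto\av{\sigma_v}_{J,h+sa}$ is concave on $[0,\infty)$.
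\item[(I4)] (Random-cluster comparison \cite{Grimmett}.) The correlation $\av{\sigma_u\sigma_v}_J$ is at least the probability that $u$ and $v$ are connected when each edge $e$ is open independently with probability $\tanh J_e$.
\item[(I5)] (Fisher \cite{Fisher}.) If $h=0$, then $\av{\sigma_u\sigma_v}_J\le\sum_P\prod_{e\in P}\tanh J_e$, where $P$ runs over self-avoiding paths from $u$ to $v$.
\end{itemize}

For $R\subseteq V$ define
\[
g_R(J)=\log\mu_J(\sigma|_R\equiv1).
\]
Since $\ind\{\sigma|_R\equiv1\}=2^{-|R|}\sum_{A\subseteq R}\sigma_A$, (I1) shows that $g_R$ is nondecreasing in $J$ and that
\begin{equation}\label{e:grange}
-|R|\log2\le g_R(J)\le0 .
\end{equation}

\subsection{Cut Sparsifiers and Edge Strengths}

From now on, the model to be sparsified lives on a simple graph and has $J_e>0$ for all $e\in E$. We call $J'\ge0$ an \emph{$\epsilon$-cut sparsifier} of $J$ if the $J'$-weight of every cut lies between $1-\epsilon$ and $1+\epsilon$ times its $J$-weight. Spectral sparsifiers are cut sparsifiers, and they exist with $O(n/\epsilon^2)$ edges \cite{BSS}.

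A weighted graph is $\kappa$-connected if all its cuts have weight at least $\kappa$. The \emph{strength} $\kappa_e$ of an edge is the largest $\kappa$ such that $e$ lies in a $\kappa$-connected induced subgraph. Bencz\'ur and Karger \cite{BK} proved that $\sum_eJ_e/\kappa_e\le n-1$, and that numbers $\tilde\kappa_e\le\kappa_e$ with $\sum_eJ_e/\tilde\kappa_e=O(n)$ can be computed in nearly linear time.

Choose $p_e\in(0,1]$ with
\[
p_e\ge\min\{1,\,dJ_e/\kappa_e\}\quad\text{for all }e,\qquad p_e=1\quad\text{on a maximum-weight spanning forest}.
\]
Independently for each edge, let $J'_e=J_e/p_e$ with probability $p_e$, and $J_e'=0$ otherwise. We call $J'$ a \emph{$d$-sample} of $J$. This is the sampling scheme of \cite{BK} with a spanning forest retained. With the smallest allowed $p_e$, the expected number of edges is at most $(d+1)n$. Using $\tilde\kappa_e$ instead gives $O(dn)$ expected edges in nearly linear time. Note that $J$ itself is a $d$-sample, with $p_e\equiv1$.

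\subsection{Approximation of Ising Models in a Positive Field}

We start with an easier case. A positive field selects one phase, and then cut approximation is enough.

\begin{theorem}\label{t:field}
Suppose that $h_v\ge h_0>0$ for all $v$, and let $J'$ be an $\epsilon$-cut sparsifier of $J$ with $0<\epsilon\le1/2$. Then for every $\beta>0$,
\[
W(\mu_{\beta J},\mu_{\beta J'})\le3\sqrt{\epsilon/h_0}\,.
\]
\end{theorem}

So for fixed field and accuracy, $O(n)$ edges suffice at all temperatures. The proof is in Section~\ref{s:field}.

\subsection{Main Results on Sparsification of Ising Models}

We return to an arbitrary field $h\ge0$. Put
\[
K=40\log n,\qquad L=\lceil\log_2n\rceil .
\]
Given a probability vector $w$, let $R_i$ be as in \eqref{e:R} and define
\[
\Phi(\beta)=\sum_{i=0}^L2^{-i}\,\E_{\mathbf v}\,g_{R_i}(\beta J).
\]
This function depends on the original model and not on the sample. It is nondecreasing, and since $|R_i|\le2^i$, \eqref{e:grange} gives
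\begin{equation}\label{e:Phi}
-(L+1)\log 2\le\Phi(\beta)\le0 .
\end{equation}

\begin{theorem}\label{t:main}
Let $8K\le d\le n$, let $J'$ be a $d$-sample of $J$, and let $w$ be any probability vector on $V$. Then
\begin{equation}\label{e:main}
\int_0^\infty\E\,W_w(\mu_{\beta J},\mu_{\beta J'})^2\,\frac{d\beta}\beta\le\frac{C\log^3n}d\,.
\end{equation}
Moreover, with $\theta=e^{4K/d}$, for every $\beta>0$,
\begin{equation}\label{e:pointwise}
\E\,W_w(\mu_{\beta J},\mu_{\beta J'})^2\le C\log n\,\big(\Phi(\theta\beta)-\Phi(\beta/\theta)+n^{-5}\big).
\end{equation}
\end{theorem}

By Markov's inequality, with probability at least $1/2$ both the number of edges and the integral are at most four times their expectations. This gives the upper bound in Theorem~\ref{t:informal}. Taking $w$ uniform on a subset of $V$ gives the same guarantee for the marginal on that subset, however small it is. So the theorem also covers models with hidden spins.

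The next theorem holds at all temperatures and for all moments simultaneously.

\begin{theorem}\label{t:moments}
Let $0<\epsilon\le1/2$ and $C\epsilon^{-2}\log^2n\le d\le n$, and let $J'$ be a $d$-sample of $J$. With probability at least $1-1/n$, for all $\beta>0$ and all $A\subseteq V$,
\[
\av{\sigma_A}_{e^{-\epsilon}\beta J}-\epsilon|A|\ \le\ \av{\sigma_A}_{\beta J'}\ \le\ \av{\sigma_A}_{e^{\epsilon}\beta J}+\epsilon|A|\,.
\]
\end{theorem}

For moments in mean square, the logarithms can be removed when $\sum_eJ_e=O(n)$, as in the Curie--Weiss normalization. The error then depends neither on $n$ nor on the order of the moment.

\begin{proposition}\label{p:nolog}
Let $d\ge9$, and sample $J'$ as above but with $p_e=\min\{1,dJ_e\}$, so that the expected number of edges is at most $d\sum_eJ_e$. Then for every $A\subseteq V$,
\[
\int_0^1\E\big(\av{\sigma_A}_{\beta J'}-\av{\sigma_A}_{\beta J}\big)^2\,\frac{d\beta}\beta\le\frac{48}d\,.
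\]
\end{proposition}

Finally, the rate in \eqref{e:main} is optimal up to logarithms, even if the sparse model may use edges outside the original graph.

\begin{theorem}\label{t:lower}
Let $h=0$, let $n$ be large, and let $1\le d\le cn/\log n$. There is a ferromagnet $J$ on $n$ spins such that every ferromagnet $J'$ on the same spins with at most $dn$ edges satisfies
\[
\int_{1/2}^1W(\mu_{\beta J},\mu_{\beta J'})^2\,\frac{d\beta}\beta\ge\frac c{d\log^2n}\,.
\]
\end{theorem}

\section{Energy Bounds and Proof of Theorem~\ref{t:field}}\label{s:field}

The hypothesis is invariant under scaling, so take $\beta=1$. Write $\mu=\mu_J$ and $\mu'=\mu_{J'}$. Let $U(\sigma)=\sum_eJ_e(1-\sigma_e)$, and define $U'$ from $J'$ in the same way. These are twice the weights of a cut, so $U'-U\le\epsilon U$ and $U-U'\le2\epsilon U'$.

We have $\mu(\sigma)=Z^{-1}\exp\big(-U(\sigma)-\sum_vh_v(1-\sigma_v)\big)$, where $Z\ge1$ because of the all-plus configuration. Hence $\E_\mu U$ is at most the entropy of $\mu$, which is at most $n$. Likewise $\E_{\mu'}U'\le n$. Therefore
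\[
\KL(\mu'\|\mu)\le\KL(\mu'\|\mu)+\KL(\mu\|\mu')=\E_\mu(U'-U)+\E_{\mu'}(U-U')\le3\epsilon n .
\]

Let $S=\sum_v\sigma_v$ and $\Lambda(s)=\log\E_\mu e^{sS}$. Then $\Lambda'(s)$ is the mean of $S$ in the field $(h_v+s)_v$. By (I1) and (I3), on $[-h_0,\infty)$ it is concave with values in $[0,n]$. So $\Lambda''(s)\le2n/h_0$ for $s\ge-h_0/2$, and
\[
\Lambda(t)+\Lambda(-t)\le2nt^2/h_0\qquad(0\le t\le h_0/2).
\]
If $f$ is $1$-Lipschitz for the normalized Hamming metric, then $S\pm2nf$ are increasing. Lemma~\ref{l:mgf} and \eqref{e:gibbs} give
\[
2n\,(\E_{\mu'}f-\E_\mu f)\le\frac{3\epsilon n}t+\frac{2nt}{h_0}\qquad(0<t\le h_0/2).
\]
If $\epsilon\le h_0/4$, take $t=\sqrt{\epsilon h_0}$. Otherwise the claimed bound exceeds $1$. \qed

\section{Ideas in Proof of Theorem~\ref{t:main}}\label{s:ideas}

\subsection{Overview}

At zero field a bound on the total relative entropy is not enough. To use Theorem~\ref{t:abstract}, we need the marginals on $r$ spins to have relative entropy much smaller than $r$, for every $r$. These marginals are not Ising models, and they depend on all the couplings. The argument has four steps.

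\begin{enumerate}
\item[Step 1:] If the second derivative of a function in each coupling is controlled by the first, then sampling with small weights changes its expectation by no more than a small change of temperature would (Lemma~\ref{l:round}).
\item[Step 2:] The logarithm of each marginal probability on $R$ is a difference of two such functions, one of which is $g_R$ (Lemma~\ref{l:regular}).
\item[Step 3:] We compare the sampled model with a slightly \emph{colder} copy of the original. The other function then cancels, and the relative entropy on $R$ is bounded by an increment of $g_R$ (Proposition~\ref{p:small}). By \eqref{e:grange}, the total increase of $g_R$ over all temperatures is at most $|R|\log2$.
\item[Step 4:] At a given temperature, the sampled weights are small except on edges of large strength. In both models those edges almost never disagree, so they can be contracted (Lemma~\ref{l:freeze}).
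\end{enumerate}

In this section the graph may have parallel edges and loops, and $L\ge1$ is arbitrary.

\subsection{Sampling as a Change of Temperature}

Call a random vector $J'$ a \emph{$\delta$-rounding} of $J$ if its coordinates are independent, $\E J'_e=J_e$, and each $J'_e$ either is constant or takes two values $0$ and $b_e\le\delta$. For $a>0$, call a smooth function $F$ on $[0,\infty)^E$ \emph{$a$-regular} if
\[
|\partial_e^2F|\le a\,\partial_eF\qquad\text{for all }e\in E .
\]
In particular, such a function is nondecreasing. The next lemma is in the spirit of the comparison between random and nonrandom ferromagnets by Aizenman, Chayes, Chayes and Newman \cite{ACCN}. We need it for nonlinear functions of the measure.

\begin{lemma}\label{l:round}
Let $F$ be $a$-regular, let $J'$ be a $\delta$-rounding of $J$, and suppose that $\theta=e^{2a\delta}\le2$. Then
\[
F(J/\theta)\le\E F(J')\le F(\theta J).
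\]
\end{lemma}

\begin{proof}
By independence we can replace the coordinates one at a time. So it suffices to treat an $a$-regular function $\phi$ of one variable and a variable $Y$ with mean $y$. If $Y$ is constant, use monotonicity.

Otherwise $Y\in\{0,b\}$ with $y\le b\le\delta$. Let $m$ be the minimum of $\phi'$ on $[0,2\delta]$. By Gr\"onwall's inequality, $m\le\phi'\le\theta m$ on this interval, which contains $b$ and $\theta y$. Since $\E\phi(Y)-\phi(0)=y(\phi(b)-\phi(0))/b$, we get
\[
\phi(y/\theta)-\phi(0)\le ym\le\E\phi(Y)-\phi(0)\le\theta ym\le\phi(\theta y)-\phi(0).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:regular}
Let $A,R\subseteq V$ and $x\in\{-1,1\}^R$.
\begin{enumerate}
\item The functions $g_R$ and
\[
G_{R,x}(J)=\log\frac{\mu_J(\sigma|_R\equiv1)}{\mu_J(\sigma|_R=x)}
\]
are $2$-regular.
\item The function $F(J)=\av{\sigma_A}_J$ is $2$-regular, and $(1+F)^2$ is $3$-regular. For $\lambda>0$, the functions $e^{\lambda F}$ and $-e^{-\lambda F}$ are $(2+\lambda)$-regular.
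\end{enumerate}
\end{lemma}

\begin{proof}
Fix $e$. Let $m_x$, $m_+$ and $m$ be the means of $\sigma_e$ under $\mu_J$ given $\sigma|_R=x$, given $\sigma|_R\equiv1$, and with no conditioning. Given $\sigma|_R=x$, the other spins form a ferromagnet with fields $h_v+\sum_{u\in R}J_{uv}x_u$, and $\sigma_e=\pm\sigma_{e\setminus R}$. So (I2) gives $m_x\le m_+$, and averaging over $x$ gives $m\le m_+$.

Since $\sigma_e^2=1$, we have $\partial_em_x=1-m_x^2$, and similarly for $m_+$ and $m$. Hence
\[
\partial_eG_{R,x}=m_+-m_x\ge0,\qquad\partial_e^2G_{R,x}=-(m_++m_x)(m_+-m_x).
\]
The same formulas hold for $g_R$ with $m$ in place of $m_x$. This proves the first part.

For the second part, $\partial_eF=\av{\sigma_A\sigma_e}-\av{\sigma_A}\av{\sigma_e}$ lies in $[0,1]$ by (I1). Differentiating again gives $\partial_e^2F=-2\av{\sigma_e}\,\partial_eF$. The remaining claims follow from the chain rule and $(\partial_eF)^2\le\partial_eF$.
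\end{proof}

\subsection{Relative Entropy of Marginals}

\begin{proposition}\label{p:small}
Let $J'$ be a $\delta$-rounding of $J$ with $\delta\le1/8$, and let $\theta=e^{4\delta}$. For every $R\subseteq V$,
\begin{equation}\label{e:KLmarg}
\E\,\KL\big((\mu_{\theta J})_R\,\big\|\,(\mu_{J'})_R\big)\le g_R(\theta J)-g_R(J/\theta).
\end{equation}
Consequently, for every $w$ and with $R_i$ as in \eqref{e:R},
\begin{equation}\label{e:small}
\E\,W_w(\mu_J,\mu_{J'})^2\le16(L+1)\sum_{i=0}^L2^{-i}\,\E_{\mathbf v}\big[g_{R_i}(\theta J)-g_{R_i}(J/\theta)\big].
\end{equation}
\end{proposition}

\begin{proof}
We have $-\log\mu_J(\sigma|_R=x)=G_{R,x}(J)-g_R(J)$. By Lemmas~\ref{l:round} and~\ref{l:regular}, for every $x$,
\begin{align*}
\E\log\frac{\mu_{\theta J}(\sigma|_R=x)}{\mu_{J'}(\sigma|_R=x)}
&=\big(\E\, G_{R,x}(J')-G_{R,x}(\theta J)\big)+\big(g_R(\theta J)-\E\, g_R(J')\big)\\
&\le g_R(\theta J)-g_R(J/\theta).
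\end{align*}
Averaging over $x\sim(\mu_{\theta J})_R$ gives \eqref{e:KLmarg}.

For each value of $J'$ the measure $\mu_{J'}$ is monotone. Apply \eqref{e:abstract} with $\mu=\mu_{J'}$ and $\nu=\mu_{\theta J}$, and take expectations. If $\Delta$ denotes the sum in \eqref{e:small}, we obtain
\[
\E\,W_w(\mu_{J'},\mu_{\theta J})^2\le4(L+1)\Delta .
\]
The constant vector $J$ is also a $\delta$-rounding of $J$, so the same bound holds for $W_w(\mu_J,\mu_{\theta J})^2$. The triangle inequality gives \eqref{e:small}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nolog}]
For $\beta\le1$, the vector $\beta J'$ is a $(1/d)$-rounding of $\beta J$. Let $\theta=e^{6/d}\le2$, and let $F_-,F_0,F_+,F'$ be the values of $\av{\sigma_A}$ at $\beta J/\theta$, $\beta J$, $\theta\beta J$, $\beta J'$. By Lemmas~\ref{l:round} and~\ref{l:regular}, $\E F'\ge F_-$ and $\E(1+F')^2\le(1+F_+)^2$. Hence
\[
\E(F'-F_0)^2\le(1+F_+)^2-2(1+F_0)(1+F_-)+(1+F_0)^2\le4(F_+-F_-).
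\]
For any bounded nondecreasing function $\phi$ on $(0,\infty)$ and any $\theta\ge1$, Fubini's theorem gives
\begin{equation}\label{e:fubini}
\int_0^\infty\big(\phi(\theta\beta)-\phi(\beta/\theta)\big)\frac{d\beta}\beta=2\log\theta\cdot(\sup\phi-\inf\phi).
\end{equation}
Apply this to $\phi(\beta)=\av{\sigma_A}_{\beta J}\in[0,1]$.
\end{proof}

\section{Freezing Argument}\label{s:freeze}

Let $\mathcal K=\{\kappa_e:e\in E\}$, a set of at most $n^2$ numbers. For $\kappa\in\mathcal K$ put
\[
H_\kappa=\{e:\kappa_e\ge\kappa\},\qquad B_\kappa=\{\sigma:\sigma_e=1\text{ for all }e\in H_\kappa\}.
\]
We show that $B_\kappa$ is very likely once $\beta\kappa\ge K$. For an unsampled model with constant couplings this is the argument of \cite{FGZ}. Here the sampling is absorbed into the percolation, and the spanning forest makes the error integrable in $\beta$.

\begin{lemma}\label{l:freeze}
Let $J'$ be a $d$-sample of $J$ with $d\ge K$. If $\kappa\in\mathcal K$ and $\beta\kappa\ge K$, then
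\[
\E\,\mu_{\beta J'}(B_\kappa^c)\le\eta_\kappa(\beta):=n^{-5}\exp\Big(-\frac{\beta\kappa}{2n^2}\Big).
\]
In particular, $\mu_{\beta J}(B_\kappa^c)\le\eta_\kappa(\beta)$.
\end{lemma}

\begin{proof}
Apply (I4) and average over $J'$. For $uv\in H_\kappa$ this gives
\begin{equation}\label{e:perc}
\E\,\mu_{\beta J'}(\sigma_u\ne\sigma_v)\le\tfrac12\PP(u\not\leftrightarrow v),
\end{equation}
where the edges are open independently with probabilities $q_e=p_e\tanh(\beta J_e/p_e)$. We bound the right side in two ways.

Let $\Gamma$ be the component of $(V,H_\kappa)$ containing $uv$. Every cut $\mathcal C$ of $\Gamma$ satisfies
\begin{equation}\label{e:cuts}
\sum_{e\in\mathcal C}J_e\ge\kappa\qquad\text{and}\qquad\sum_{e\in\mathcal C}J_e/\kappa_e\ge1 .
\end{equation}
To see this, as in \cite{BK}, take an edge of $\mathcal C$ of largest strength $\kappa'$, and a $\kappa'$-connected induced subgraph containing it. All edges of this subgraph have strength at least $\kappa'\ge\kappa$, so it lies in $\Gamma$. Those of its edges that belong to $\mathcal C$ have total weight at least $\kappa'$ and strength exactly $\kappa'$. This proves \eqref{e:cuts}.

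Next we check that
\begin{equation}\label{e:closed}
1-q_e\le\exp\Big(-\frac{KJ_e}{2\kappa_e}\Big)\qquad\text{for }e\in H_\kappa .
\end{equation}
Such an edge has $\beta J_e\ge KJ_e/\kappa_e$. If $p_e=1$, use $1-\tanh y\le e^{-y}$. If $p_e<1$, then $p_e\ge KJ_e/\kappa_e$ as well, and $\tanh y\ge\frac12\min\{y,1\}$ gives $q_e\ge\frac12\min\{\beta J_e,p_e\}\ge KJ_e/(2\kappa_e)$.

By Karger's theorem \cite{Karger}, a connected weighted graph on at most $n$ vertices has at most $n^{2j}$ cuts whose weight is at most $j$ times the minimum, for each integer $j\geq 1$. Give $\Gamma$ the weights $J_e/\kappa_e$. By \eqref{e:cuts}, all its cuts have weight at least $1$, and at most $n^{2j+2}$ of them have weight in $[j,j+1)$. By \eqref{e:closed}, each of these is entirely closed with probability at most $e^{-Kj/2}=n^{-20j}$. So
\[
\PP(u\not\leftrightarrow v)\le\sum_{j\ge1}n^{2-18j}\le2n^{-16}.
\]

For the second bound, \eqref{e:cuts} shows that every cut of $\Gamma$ contains an edge with $J_e\ge\kappa/n^2$. Hence $u$ and $v$ are joined by a path of such edges. The path between them in a maximum-weight spanning forest then also consists of such edges. On that path $p_e=1$, so
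\[
\PP(u\not\leftrightarrow v)\le n\,e^{-\beta\kappa/n^2}.
\]
Take the geometric mean of the two bounds, and sum \eqref{e:perc} over the at most $n^2/2$ edges of $H_\kappa$.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:moments}}\label{s:proof}

Put $\delta=K/d$ and fix $\beta>0$. Let $\kappa$ be the smallest element of $\mathcal K$ with $\beta\kappa\ge K$, and write $H=H_\kappa$, $B=B_\kappa$ and $\eta=\eta_\kappa(\beta)$. If there is no such element, put $H=\emptyset$, $B=\Omega$ and $\eta=0$.

For couplings $I\in[0,\infty)^E$, let $\mu_I^B=\mu_I(\,\cdot\mid B)$. A configuration in $B$ assigns one spin to each component of $(V,H)$. So $\mu^B_I$ is a ferromagnetic Ising model on the multigraph obtained by contracting $H$, with couplings $(I_e)_{e\notin H}$ and with the fields summed over components. We use two facts about it.

\begin{itemize}
\item[(a)] The vector $(\beta J'_e)_{e\notin H}$ is a $\delta$-rounding of $(\beta J_e)_{e\notin H}$. Indeed, if $e\notin H$ and $p_e<1$, then $\beta J_e/p_e\le\beta\kappa_e/d<\delta$.
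\item[(b)] The measure $\mu_I^B$ is the limit of $\mu_I$ as the couplings on $H$ tend to infinity. By (I1), conditioning on $B$ can only increase $\av{\sigma_A}_I$ and $\mu_I(\sigma|_R\equiv1)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\theta=e^{4\delta}$ and $g_R^B(I)=\log\mu_I^B(\sigma|_R\equiv1)$. On $B$, the distance $d_w$ is the weighted Hamming distance of the contracted graph, with the weights summed over components. The components containing $v_1,v_2,\dots$ are independent samples from these summed weights. So by (a), Proposition~\ref{p:small} applies to the contracted model and gives
\[
\E\,W_w(\mu^B_{\beta J},\mu^B_{\beta J'})^2\le16(L+1)\sum_{i=0}^L2^{-i}\,\E_{\mathbf v}\big[g^B_{R_i}(\theta\beta J)-g^B_{R_i}(\beta J/\theta)\big].
\]
By (b), $g_R^B(\beta J/\theta)\ge g_R(\beta J/\theta)$. By Lemma~\ref{l:freeze},
\[
g_R^B(\theta\beta J)\le g_R(\theta\beta J)-\log\mu_{\theta\beta J}(B)\le g_R(\theta\beta J)+2\eta .
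\]
The sum above is therefore at most $\Phi(\theta\beta)-\Phi(\beta/\theta)+4\eta$.

We also have $W_w(\mu_I,\mu_I^B)^2\le W_w(\mu_I,\mu_I^B)\le\mu_I(B^c)$ for every $I$. Use this with $I=\beta J$ and $I=\beta J'$. The triangle inequality and Lemma~\ref{l:freeze} yield
\begin{equation}\label{e:final}
\E\,W_w(\mu_{\beta J},\mu_{\beta J'})^2\le48(L+1)\big(\Phi(\theta\beta)-\Phi(\beta/\theta)+4\eta\big)+6\eta .
\end{equation}
Since $\eta\le n^{-5}$, this proves \eqref{e:pointwise}.

Now integrate \eqref{e:final} against $d\beta/\beta$. By \eqref{e:Phi} and \eqref{e:fubini}, the increment of $\Phi$ has integral at most $8\delta(L+1)\log2$. The integral of $\eta$, as a function of $\beta$, is at most
\[
\sum_{\kappa\in\mathcal K}\int_{K/\kappa}^\infty\eta_\kappa(\beta)\frac{d\beta}\beta\le n^{-3}\int_1^\infty e^{-y/(2n^2)}\,dy\le\frac2n\le\frac 2d\,.
\]
The total is $O(L^2K/d)$, which proves \eqref{e:main}.
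\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:moments}]
Let $\mathcal G$ be the event that $\mu_{(K/\kappa)J'}(B_\kappa^c)\le1/n$ for all $\kappa\in\mathcal K$. By Lemma~\ref{l:freeze} and Markov's inequality, $\PP(\mathcal G^c)\le n^{-2}$. The indicator of $B_\kappa$ is $\prod_{e\in H_\kappa}(1+\sigma_e)/2$, so by (I1) its probability increases with $\beta$. Hence on $\mathcal G$ we have $\mu_{\beta J'}(B_\kappa^c)\le1/n$ whenever $\beta\kappa\ge K$.

Fix $\beta$ and a nonempty set $A$. Let $F(I)$ be the mean of $\sigma_A$ under $\mu_I^B$. Put $s=\epsilon|A|/4$ and $\lambda=\epsilon/(2\delta)-2$. If $C$ is large enough, then $\lambda\ge40\epsilon^{-1}\log n$ and $\epsilon\ge4/n$. By (a) and Lemmas~\ref{l:round} and~\ref{l:regular},
\[
\E\, e^{\lambda F(\beta J')}\le e^{\lambda F(e^\epsilon\beta J)},\qquad\E\, e^{-\lambda F(\beta J')}\le e^{-\lambda F(e^{-\epsilon}\beta J)}.
\]
So each of the inequalities $F(\beta J')\le F(e^\epsilon\beta J)+s$ and $F(\beta J')\ge F(e^{-\epsilon}\beta J)-s$ fails with probability at most $e^{-\lambda s}\le n^{-10|A|}$. By (b), $0\le F(I)-\av{\sigma_A}_I\le2\mu_I(B^c)$. Therefore each of the events
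\begin{gather}
\big\{\av{\sigma_A}_{\beta J'}>\av{\sigma_A}_{e^\epsilon\beta J}+s+2/n\big\},\label{e:up}\\
\mathcal G\cap\big\{\av{\sigma_A}_{\beta J'}<\av{\sigma_A}_{e^{-\epsilon}\beta J}-s-2/n\big\}\label{e:down}
\end{gather}
has probability at most $n^{-10|A|}$.

It remains to make this uniform in $\beta$. Fix a level $t\in\{0,\frac1n,\dots,1\}$. For each $\beta$ with $\av{\sigma_A}_{e^\epsilon\beta J}\le t$, the event $\{\av{\sigma_A}_{\beta J'}>t+s+2/n\}$ is contained in \eqref{e:up}. By (I1) these events are nested, so their union also has probability at most $n^{-10|A|}$. In the same way, \eqref{e:down} gives this bound for the union of the events $\mathcal G\cap\{\av{\sigma_A}_{\beta J'}<t-s-2/n\}$ over all $\beta$ with $\av{\sigma_A}_{e^{-\epsilon}\beta J}\ge t$.

Summing over $t$ and $A$, the total probability of $\mathcal G^c$ and all these unions is at most
\[
n^{-2}+2(n+1)\sum_{k\ge1}n^{k}n^{-10k}\le\frac1n\,.
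\]
Outside this event, round $\av{\sigma_A}_{e^\epsilon\beta J}$ up and $\av{\sigma_A}_{e^{-\epsilon}\beta J}$ down to the nearest level. This gives both inequalities of the theorem for all $\beta$ and $A$, with error $s+3/n\le\epsilon|A|$.
\end{proof}

\section{Comparison to Spectral Sparsification}\label{s:compare}

Theorem~\ref{t:main} uses more about a $d$-sample than the fact that it preserves cuts. At zero field, even a very accurate spectral approximation is not enough. Let $\mathcal L_J$ denote the Laplacian of $J$.

\begin{proposition}\label{p:spectral}
Let $h=0$ and $n=3M+2$ with $M$ large. There is a ferromagnet $J$, and a subgraph $J'$ obtained by deleting one edge, such that
\[
\mathcal L_{J'}\preceq\mathcal L_J\preceq(1+2M^{-1/4})\,\mathcal L_{J'},
\]
but for all $\beta\in[M^{-3/4},\frac12M^{-1/2}]$ the pair correlations of $\mu_{\beta J}$ and $\mu_{\beta J'}$ differ by at least $1/10$ on average. In particular, $W(\mu_{\beta J},\mu_{\beta J'})\ge1/40$ on this range.
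\end{proposition}

\begin{proof}
Join two vertices $x,y$ by $M$ paths of length two with unit couplings. Attach $M$ leaves to each of $x$ and $y$, with couplings $M^2$. This is $J'$. Add the edge $xy$ with coupling $M^{3/4}$ to get $J$. The effective resistance between $x$ and $y$ in $J'$ is $2/M$, which gives the spectral bound.

Summing out the middle spin of a path leaves a coupling $\frac12\log\cosh2\beta\le\beta^2$ between $x$ and $y$. So on the stated range $\av{\sigma_x\sigma_y}_{\beta J'}\le M\beta^2\le1/4$, while $\av{\sigma_x\sigma_y}_{\beta J}\ge\tanh1>3/4$ by (I4). In both models, the correlation between a leaf of $x$ and a leaf of $y$ is $\tanh^2(\beta M^2)\av{\sigma_x\sigma_y}$. These pairs form a fraction $2/9-o(1)$ of all pairs. The last claim follows from \eqref{e:avg}.
\end{proof}

In this example, weight times effective resistance is at most $2M^{-1/4}$ for the edge $xy$, and at least $1/2$ for every other edge. Independent sampling by effective resistance \cite{SS}, with any oversampling factor between $2$ and $o(n^{1/4})$, therefore returns exactly $J'$ with probability $1-o(1)$. Weak couplings in series multiply, whereas resistances add, so many parallel paths can conduct well and still carry little correlation.

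The second example shows why the bound \eqref{e:main} involves an integral over temperatures.

\begin{proposition}\label{p:exception}
Let $h=0$. For every large integer $d$ there is a ferromagnet $J$ on $n$ spins, with $d\le n\le d^{\,C}$, whose $d$-sample with the smallest allowed $p_e$ satisfies $\E\,W(\mu_J,\mu_{J'})\ge c$.
\end{proposition}

\begin{proof}
We use the diamond hierarchical lattice. Let $\Gamma_0$ be an edge $xy$, and obtain $\Gamma_{k+1}$ from $\Gamma_k$ by replacing each edge with two parallel paths of length two. If all couplings of $\Gamma_k$ have hyperbolic tangent $t$, then $\av{\sigma_x\sigma_y}=\psi^k(t)$, the $k$th iterate of $\psi(t)=2t^2/(1+t^4)$. This map has a fixed point $t_*=\tanh y_*\approx0.544$, with $\psi'(t_*)>1$ and $\psi(t)<t$ on $(0,t_*)$. So for any constant $c_0>0$ there is $k=O(\log d)$ with $\psi^k(t_*-c_0/d)\le t_*/2$.

Replace each vertex of $\Gamma_k$ by a star on $4d$ vertices with a very large coupling $\Lambda$. Replace each edge by a perfect matching between the two stars, with couplings $y_*/(4d)$. Then add leaves to the stars of $x$ and $y$ until each contains a third of all vertices. As $\Lambda\to\infty$ each star acts as a single spin. We compute in this limit, and a large finite $\Lambda$ then gives the same conclusion. The original model has $\av{\sigma_x\sigma_y}=t_*$.

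Every edge of $\Gamma_k$ has an endpoint of degree two, so the matching edges have strength in $[y_*,2y_*]$. The spanning forest contains all star edges and at most one edge of each matching. The other edges have $p_e\in[\frac18,\frac14]$. Hence the total sampled coupling $Y$ of a matching has mean $y_*$ and variance at least $c/d$, and it lies in $[0,8y_*]$. On this interval $\tanh y$ lies below its tangent at $y_*$ by at least $c(y-y_*)^2$. So $\E\tanh Y\le t_*-c_0/d$ for an absolute constant $c_0>0$.

As a function of the hyperbolic tangent $t$ of the coupling on a single edge $e$,
\[
\av{\sigma_x\sigma_y}=\frac{\av{\sigma_x\sigma_y}_0+t\av{\sigma_x\sigma_y\sigma_e}_0}{1+t\av{\sigma_e}_0},
\]
where $\av\cdot_0$ refers to the model without $e$. By (I1) this function is nondecreasing and concave. Jensen's inequality, applied one matching at a time, shows that in the sampled model $\E\av{\sigma_x\sigma_y}\le\psi^k(t_*-c_0/d)\le t_*/2$. This discrepancy is shared by a constant fraction of all pairs of spins, and \eqref{e:avg} finishes the proof.
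\end{proof}

\appendix
\section{Proof of Theorem~\ref{t:lower}}

The proof is by counting, like the lower bound for cut sketches in \cite{CKST}. Define a pseudometric on ferromagnets by
\[
\rho(I,I')^2=\int_{1/2}^1W(\mu_{\beta I},\mu_{\beta I'})^2\,\frac{d\beta}\beta\,.
\]
We construct a well-separated family that is larger than a fine net of all sparse ferromagnets.

\subsection{A Separated Family}

Let $D=\lceil600\,d\log n\rceil$, which is at most $n/2$ if $c$ is small. Take $\lfloor n/D\rfloor$ disjoint blocks of $D$ vertices. They contain $N\ge nD/8$ pairs in total. By the Gilbert--Varshamov bound there are at least $e^{N/8}$ graphs, with edges only inside blocks, such that any two differ in at least $N/4$ edges. For such a graph $G$, let $J^G$ put the coupling $1/(4D)$ on each edge.

Fix $\beta\in[\frac12,1]$ and put $b=\beta/(4D)$. If $uv\in G$, then $\av{\sigma_u\sigma_v}_{\beta J^G}\ge\tanh b\ge0.9b$ by (I4). If $uv\notin G$, then (I5) gives
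\[
\av{\sigma_u\sigma_v}_{\beta J^G}\le\sum_{k\ge2}D^{k-1}b^k\le b/3 .
\]
In the same way, all correlations of distinct spins are at most $4b/3$. So the sum $S$ of the spins in a block has variance at most $2D$. By (I3) and spin-flip symmetry, $\av{e^{tS}}_{\beta J^G}\le e^{Dt^2}$ for all real $t$.

Take two graphs $G\neq G'$ in the family. Let $T$ be the difference of their adjacency matrices, and let $Q(\sigma)=\frac12\sigma^{\intercal}T\sigma$. Each edge on which they differ contributes at least $b/2$ to the difference of means, so
\begin{equation}\label{e:gap}
\av Q_{\beta J^G}-\av Q_{\beta J^{G'}}\ge\frac N4\cdot\frac b2\ge\frac n{512}\,.
\end{equation}

Let $\ell_u(\sigma)=(T\sigma)_u$, so that $|\ell_u|\le D$. In either model the odd moments of $\ell_u$ vanish. By (I1), its even moments are at most those of the sum of the spins in the block of $u$. Hence $\av{e^{t\ell_u}}\le e^{Dt^2}$, and $|\ell_u|$ exceeds $4\sqrt{D\log n}$ with probability at most $2n^{-4}$. Moreover,
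\[
|Q(\sigma)-Q(\sigma')|=\tfrac12\big|(\sigma-\sigma')^\intercal T(\sigma+\sigma')\big|\le\sum_u\ind\{\sigma_u\ne\sigma'_u\}\big(|\ell_u(\sigma)|+|\ell_u(\sigma')|\big).
\]
Taking expectations in an optimal coupling and using \eqref{e:gap}, we get
\[
\frac n{512}\le8n\sqrt{D\log n}\;W(\mu_{\beta J^G},\mu_{\beta J^{G'}})+4Dn^{-3}.
\]
This holds for all $\beta\in[\frac12,1]$. So $\rho(J^G,J^{G'})\ge\rho_0:=c_1/\sqrt{D\log n}$ for an absolute constant $c_1>0$.

\subsection{A Net of Sparse Ferromagnets}

Let $J'$ be a ferromagnet with at most $dn$ edges, and let $\beta\in[\frac12,1]$. First lower every coupling above $10\log n$ to $10\log n$. By (I4), both before and after this change, each affected edge disagrees with probability at most $n^{-10}$. The two measures coincide when conditioned on all these edges agreeing. Next round all couplings down to multiples of $n^{-5}$, which changes the Hamiltonian by at most $n^{-3}$. For large $n$, the two steps together move $\mu_{\beta J'}$ by at most $n^{-2}$ in total variation.

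There are at most $n^{8dn}$ rounded models, which is fewer than $e^{N/8}$. Each of them is at distance less than $\rho_0/2$ from at most one $J^G$. So some $J^G$ is at distance at least $\rho_0/2$ from all of them. It is then at distance at least $\rho_0/2-n^{-2}\ge\rho_0/3$ from every ferromagnet with at most $dn$ edges. Since $\rho_0^2\ge c/(d\log^2n)$, the theorem follows. \qed

\end{document}
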